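# Homogenization of Griffith's Criterion for brittle Composites with free Crack Path

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a planar, periodic, linear elastic composite with measurable stiffness and toughness, and a brittle crack whose tip may follow any rectifiable path. The activation energy of a path is the amount by which Griffith's inequality fails along it. We prove that, as the period vanishes, this energy Γ-converges to an integral functional whose density is given by a crack-tip cell problem. The zero set of the density defines an effective toughness. It is a property of the composite, depending only on the direction of growth and, in plane elasticity, on the mode mixity. In the limit no crack outruns the Griffith evolution with this toughness. If a suitable vanishing activation energy is allowed, optimal paths attain that evolution and the failure loads converge. Finally, we compute the effective toughness of a family of anti-plane laminates in every direction.

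## Introduction

Griffith's criterion compares two local quantities, the energy release and the toughness at the crack tip. In a composite of period $\varepsilon$ both oscillate, and the convergence of the energies does not control their ratio. The difficulty disappears if the criterion is replaced by global minimality. In the anti-plane setting Giacomini and Ponsiglione [13] proved that globally minimizing evolutions converge to those of a material whose bulk and surface energies are homogenized separately; see [12] for the static problem in plane elasticity. Such cracks pass over every energy barrier, and their toughness does not depend on the elastic contrast. For inclusions of vanishing stiffness, Barchiesi [4] obtained a toughening effect from deflection and irreversibility.

The homogenization of Griffith's criterion itself was studied by Negri [23], for a laminate and a crack confined to a straight line. Along a subsequence, the limit satisfies Griffith's criterion with a toughness defined by the Γ-liminf of the ratio between energy release and toughness. That toughness could in principle depend on the specimen, on the load and on the position of the tip.

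In mechanics the path is not prescribed, and deflection is one of the main reasons to study composites. Hossain, Hsueh, Bourdin and Bhattacharya [14] drive a phase-field crack with a travelling crack-tip field and let it choose its path at the microscopic scale. Their computations indicate that the energy release needed for propagation is a material property. For laminates, Brach et al. [6] found that this property is not a convex function of the direction. With uniform stiffness they observed an "anomalous isotropy": the effective toughness is that of the tougher layer in all directions but one. Disordered solids are considered in [20]. To our knowledge, no homogenization theorem for Griffith's criterion with a free path has been proved.

We now describe our results, which hold in anti-plane shear and in anisotropic plane elasticity, for an arbitrary periodic microstructure. Let $t$ be the load factor and $\mathcal G_\varepsilon$ the energy release at unit load along a path $\gamma$. The *activation energy*
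$$
\mathcal I_\varepsilon(t,\gamma)=\int_\gamma\big[G^c(x/\varepsilon)-t^2\mathcal G_\varepsilon\big]_+\,ds
$$
vanishes exactly when Griffith's criterion lets the crack run through $\gamma$. We prove (Theorem 1.3) that the whole family $\mathcal I_\varepsilon$ Γ-converges on the space of all rectifiable paths. For a smooth crack the limit is
$$
\mathcal I_{\rm hom}(t,\gamma)=\int_\gamma\Psi(\dot\gamma,tW)\,ds ,
$$
where $W$ is the singular field of the homogenized body at the current tip. The density $\Psi(e,W)$ is the least mean activation energy of a crack which crosses the infinite composite with mean direction $e$, under the remote field $W$.

The energy release at which $\Psi$ starts to vanish is the *effective toughness* $G^c_{\rm eff}$. It does not depend on the specimen, on the boundary datum or on a subsequence. Whatever rule selects the microscopic paths, the limit crack advances only where $t^2\mathcal G_{\rm hom}\ge G^c_{\rm eff}$. Conversely, every macroscopic evolution governed by $G^c_{\rm eff}$ is a limit of microscopic evolutions with vanishing activation energy (Theorem 1.4). When the macroscopic path is free as well, the failure loads converge (Corollary 1.5). In the anti-plane setting we also prove anomalous isotropy, and we show that the toughening by elastic contrast found in [23] can persist when the crack is free to deflect (Theorem 5.2).

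The vanishing activation energy in the converse statement cannot be dropped, since a single obstacle may hold the tip (Remark 5.3). Energy barriers were used to define crack evolutions by Larsen [19], and $\mathcal I_\varepsilon$ is the excess of the jump cost of balanced viscosity solutions [21] over the released energy. We consider one moving tip and no contact conditions. We do not propose a law for the choice of the path: $G^c_{\rm eff}$ is the sharp threshold over all paths, and a particular path may stop earlier.

The main point of the proof is Proposition 2.3. It shows that two bodies which agree near a path have nearly the same energy release *in total variation*, with constants independent of the path and of the regularity of the coefficients. This allows us to cut and paste microscopic cracks, although the energy release depends on the whole past. The use of stress potentials comes from [7, 10]. Blow-ups at non-smooth tips were studied in [3, 8, 18], and correctors at corners in [16]. We also use the compactness method of [2] and the blow-up method of [11].

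## 1. Periodic composites with a free crack

### 1.1 Energy and energy release

We treat together anti-plane shear ($m=1$, $u$ scalar, $Eu=\nabla u$) and plane elasticity ($m=2$, $Eu$ the symmetric gradient). The stiffness $\mathbf C$ is $\mathbb Z^2$-periodic, measurable, symmetric, bounded and uniformly positive, and $\mathbf C_{\rm hom}$ is the homogenized stiffness. The toughness $G^c:\mathbb R^2\to[\kappa_0,\kappa_1]$ is $\mathbb Z^2$-periodic and Borel, with $\kappa_0>0$.

Let $\Omega$ be a bounded, simply connected Lipschitz domain and let $g\in H^1(\mathbb R^2;\mathbb R^m)$. The initial crack $K_0\subset\overline\Omega$ is compact and connected, with $0<\mathcal H^1(K_0)<\infty$, and $x_0\in K_0\cap\Omega$.

A *path* is a continuous rectifiable curve $\gamma:[0,S]\to\Omega$ with $\gamma(0)=x_0$. It need not be simple, and its length is counted with multiplicity. Convergence of paths means uniform convergence after reparametrization. We write $\gamma^s=\gamma|_{[0,s]}$ and $K_s=K_0\cup\gamma([0,s])$, and we set
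$$
\mathcal E_\varepsilon(s)=\min\Big\{\tfrac12\int_{\Omega\setminus K_s}\mathbf C(x/\varepsilon)Eu:Eu\,dx\ :\ u\in H^1_{loc}(\mathbb R^2\setminus K_s),\ u=g\text{ outside }\Omega\Big\}.
$$
This function is non-increasing and continuous (§2.2). When $s$ is arc length, the energy release $\mathcal G_\varepsilon=-\mathcal E_\varepsilon'$ exists almost everywhere. We define $\mathcal E_{\rm hom}$ and $\mathcal G_{\rm hom}$ in the same way with $\mathbf C_{\rm hom}$.

### 1.2 Quasi-static evolution by Griffith's criterion

By rate independence we take the boundary datum $tg$, with $t\ge0$. In arc length, let
$$
\mathcal I_\varepsilon(t,\gamma)=\int_0^S\big[G^c(\gamma(s)/\varepsilon)-t^2\mathcal G_\varepsilon(s)\big]_+\,ds .
$$
In any parametrization, this is the mass of the positive part of the measure $G^c(\gamma/\varepsilon)|d\gamma|+t^2d\mathcal E_\varepsilon$. In this form the definition also makes sense when $t$ is a function of the parameter. Since $\mathcal E_\varepsilon(0)$ is bounded,
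$$
\kappa_0\,{\rm len}(\gamma)-Ct^2\le\mathcal I_\varepsilon(t,\gamma)\le\kappa_1{\rm len}(\gamma),\qquad|\mathcal I_\varepsilon(t_1,\gamma)-\mathcal I_\varepsilon(t_2,\gamma)|\le C|t_1^2-t_2^2|. \tag{1.1}
$$
The evolution along $\gamma$ with tolerance $\delta\ge0$ is
$$
\ell_\varepsilon^\delta(t)=\max\{l\in[0,S]:\mathcal I_\varepsilon(t,\gamma^l)\le\delta\}. \tag{1.2}
$$
For $\delta=0$, with $Q=\mathcal G_\varepsilon/G^c(\gamma/\varepsilon)$, this reads
$$
\ell(t)=\max\{l\in[0,S]:t^2Q\ge1\text{ a.e. in }(0,l)\}, \tag{1.3}
$$
which is the evolution of [23]. Indeed, let $Q\ge0$ be measurable, and put $q(l)=\operatorname{ess\,liminf}_{s\downarrow l}Q(s)$ and $q(S)=0$. Directly from (1.3), $\ell$ is non-decreasing and right continuous, and for $t>0$ it satisfies Griffith's criterion:

- i) $t^2q(\ell(t))\le1$;
- ii) if $t^2q(\ell(t))<1$, then $\ell$ is constant in a right neighborhood of $t$;
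- iii) $t^2q(l)\ge1$ for every $l\in[\ell^-(t),\ell(t))$.

### 1.3 Effective toughness

We describe stresses by potentials (see Appendix A). Let $\sigma(w)=\nabla^\perp w$ if $m=1$ and $\sigma(w)=\operatorname{cof}D^2w$ if $m=2$. Put $A=\mathbf C^{-1}$ and $A_{\rm hom}=\mathbf C_{\rm hom}^{-1}$. For the compliance under consideration, say $A$, we write
$$
\langle v,w\rangle=\int A\sigma(v):\sigma(w)\,dx,\qquad\|v\|^2=\langle v,v\rangle,\qquad[v]_O^2=\int_O|D^mv|^2dx .
$$
A function $w\in H^m_{loc}(U)$ *vanishes on* a closed set $K$ if $\chi w\in H^m_0(\mathbb R^2\setminus K)$ for every $\chi\in C_c^\infty(U)$. It is an *$A$-solution in $U$ with crack $K$* if in addition $\langle w,v\rangle=0$ for all $v\in C_c^\infty(U\setminus K)$.

For a unit vector $e$ let $L_e=\{-re:r\ge0\}$. The space $\mathcal T_e$ of *tip fields* consists of the $A_{\rm hom}$-solutions in $\mathbb R^2$ with crack $L_e$ which are positively homogeneous of degree $m-\frac12$. We use the classical expansion at a straight tip [9, 17] in the following form.

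**(T)** *The space $\mathcal T_e$ has dimension $m$, and its elements are smooth up to the faces of $L_e\setminus\{0\}$. If $w$ is an $A_{\rm hom}$-solution in $B_1$ with crack $L_e$, there is $W\in\mathcal T_e$ such that $[w-W]^2_{B_r}\le Cr^{3/2}[w]^2_{B_1}$ for $r\le1$. If the crack is the line $\mathbb Re$, the same holds with $W=0$.*

The coordinates of $W$ are the stress intensity factors. The function $W-W(\cdot-se)$ has finite energy, and by scaling
$$
\tfrac12\|W-W(\cdot-se)\|^2=s\,\mathcal G(W)\qquad(s\ge0), \tag{1.4}
$$
where $\mathcal G$ is a positive definite quadratic form on $\mathcal T_e$. This is Irwin's energy release.

The next two propositions are proved in §3. The first defines the field generated in the infinite composite by a remote tip field.

**Proposition 1.1.** *Let $W\in\mathcal T_e$, and let $K$ be closed, connected and at finite Hausdorff distance from $L_e$. There is a unique $A$-solution $w^W_K$ in $\mathbb R^2$ with crack $K$ such that $\int_{B_R}|w^W_K-W|^2=O(R^{2m+1/2})$ as $R\to\infty$. If $d_H(K,p+L_e)\le h$ with $h\ge1$, then*
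$$
\int_{B_R(p)}|w_K^W-W(\cdot-p)|^2dx\le Ch^{1/2}R^{2m+1/2}\qquad\text{for }R\ge h, \tag{1.5}
$$
*where $C$ depends only on $A$, $e$ and $W$.*

Let $\mathcal P_e$ be the set of continuous, locally rectifiable curves $\omega:[0,\infty)\to\mathbb R^2$ with $\omega(0)=0$ and $\sup_s|\omega(s)-se|<\infty$. Let $w_s$ be the field of Proposition 1.1 for the crack $L_e\cup\omega([0,s])$. The released energy $\rho([s_1,s_2])=\frac12\|w_{s_1}-w_{s_2}\|^2$ is a locally finite measure (§2.1 and §3.2). Denote by $\mathcal I^W(\omega^T)$ the mass on $[0,T]$ of the positive part of $G^c(\omega)|d\omega|-\rho$. We define
$$
\Psi(e,W)=\inf_{\omega\in\mathcal P_e}\ \limsup_{T\to\infty}\frac{\mathcal I^W(\omega^T)}{T}, \tag{1.6}
$$
$$
G^c_{\rm eff}(e,W)=\inf\{t^2\mathcal G(W):t\ge0,\ \Psi(e,tW)=0\}, \tag{1.7}
$$
with $\inf\emptyset=+\infty$.

Only the composite enters these formulas. Clearly $0\le\Psi\le\kappa_1$. Moreover $\Psi(e,0)\ge\kappa_0$, so that $G^c_{\rm eff}(e,0)=+\infty$. For $W\ne0$ the value (1.7) depends only on $e$ and on the line spanned by $W$. Thus it is a function of direction and mode mixity if $m=2$, and a function $G^c_{\rm eff}(e)$ of the direction alone if $m=1$.

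The second proposition provides tip fields along an arbitrary macroscopic path.

**Proposition 1.2.** *Let $\gamma$ be parametrized by arc length, and let $w_s$ be the potential of the homogenized body with crack $K_s$ at unit load. For a.e. $s$, the set $\mathcal W(s)$ of limit points in $L^2_{loc}$ of*
$$
w_{s,r}(x)=r^{1/2-m}w_s(\gamma(s)+rx),\qquad r\to0,
$$
*is a non-empty subset of $\mathcal T_{\dot\gamma(s)}$, and $\mathcal G(W)=\mathcal G_{\rm hom}(s)$ for every $W\in\mathcal W(s)$.*

If the crack is a smooth arc near its tip, $\mathcal W(s)$ is the single field given by the usual stress intensity factors. We will not need uniqueness in general. Along $\gamma$ we set
$$
G^c_{\rm eff}(s)=\sup_{W\in\mathcal W(s)}G^c_{\rm eff}(\dot\gamma(s),W),\qquad\mathcal I_{\rm hom}(t,\gamma)=\int_0^S\sup_{W\in\mathcal W(s)}\Psi(\dot\gamma(s),tW)\,ds . \tag{1.8}
$$

### 1.4 Homogenization of Griffith's criterion

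Limit paths are always parametrized by arc length. The following is our main result; it is proved in §4.

**Theorem 1.3.** *For every $t\ge0$ the functionals $\mathcal I_\varepsilon(t,\cdot)$ Γ-converge to $\mathcal I_{\rm hom}(t,\cdot)$ as $\varepsilon\to0$. More precisely:*

*(a) If $\gamma_\varepsilon\to\gamma$, then $\liminf\mathcal I_\varepsilon(t,\gamma_\varepsilon)\ge\mathcal I_{\rm hom}(t,\gamma)$.*

*(b) For every $\gamma$ there are paths $\gamma_\varepsilon\to\gamma$, uniformly in $[0,S]$ and with the same end points, such that $\limsup\mathcal I_\varepsilon(t,\gamma_\varepsilon)\le\mathcal I_{\rm hom}(t,\gamma)$. This remains true if $t$ is replaced by a non-decreasing function $\lambda:[0,S]\to[0,\infty)$.*

*(c) The integrand in (1.8) is measurable, and it vanishes at $s$ if and only if $t^2\mathcal G_{\rm hom}(s)\ge G^c_{\rm eff}(s)$.*

Let $\ell_{\rm hom}$ be the evolution (1.3) along $\gamma$ with $Q=\mathcal G_{\rm hom}/G^c_{\rm eff}$. It satisfies i)–iii) for the homogenized energy release and the effective toughness.

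**Theorem 1.4.** *Let $\gamma$ be a path and $t_*>0$.*

*(a) Let $\gamma_\varepsilon\to\gamma$ uniformly in $[0,S]$, and let $\ell_\varepsilon$ be the evolution along $\gamma_\varepsilon$ with tolerance $\delta_\varepsilon\to0$, possibly $\delta_\varepsilon=0$. Then $\limsup\ell_\varepsilon(t)\le\ell_{\rm hom}(t)$ for every $t$.*

*(b) There are $\gamma_\varepsilon\to\gamma$ and $\bar\delta_\varepsilon\to0$ such that, whenever $\bar\delta_\varepsilon\le\delta_\varepsilon\to0$, we have $\ell_\varepsilon(t)\to\ell_{\rm hom}(t)$ for every $t\in[0,t_*]$.*

**Proof.** If $\ell_\varepsilon(t)\to l$ along a subsequence, Theorem 1.3(a) gives $\mathcal I_{\rm hom}(t,\gamma^l)=0$. Hence $l\le\ell_{\rm hom}(t)$ by Theorem 1.3(c).

For (b), let $l_*=\ell_{\rm hom}(t_*)$, and let $\lambda(s)=\min\{t:\ell_{\rm hom}(t)\ge s\}$ for $s\le l_*$. For a.e. such $s$ we have $t^2\mathcal G_{\rm hom}(s)\ge G^c_{\rm eff}(s)$ for all rational $t>\lambda(s)$, and hence for $t=\lambda(s)$. Thus $\mathcal I_{\rm hom}(\lambda,\gamma^{l_*})=0$. Take the paths of Theorem 1.3(b) on $[0,l_*]$, continue them by $\gamma$, and put $\bar\delta_\varepsilon=\mathcal I_\varepsilon(\lambda,\gamma_\varepsilon^{l_*})$. Since $\lambda\le t$ on $[0,\ell_{\rm hom}(t)]$, we get $\ell_\varepsilon(t)\ge\ell_{\rm hom}(t)$. We conclude by (a). ∎

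Next we leave the macroscopic path free. Let $U\Subset\Omega$ be an open neighborhood of $x_0$. Let $V_\varepsilon(t)$ and $V_{\rm hom}(t)$ be the infima of $\mathcal I_\varepsilon(t,\cdot)$ and $\mathcal I_{\rm hom}(t,\cdot)$ over the paths which reach $\partial U$. Define the failure loads
$$
t_\varepsilon^\delta=\inf\{t:V_\varepsilon(t)\le\delta\},\qquad t_{\rm hom}=\inf\{t:t^2\mathcal G_{\rm hom}\ge G^c_{\rm eff}\text{ a.e. on some path reaching }\partial U\}.
$$

**Corollary 1.5.** *For every $t$ we have $V_\varepsilon(t)\to V_{\rm hom}(t)$, and the latter infimum is attained. If $\delta_\varepsilon\to0$, then $\liminf t_\varepsilon^{\delta_\varepsilon}\ge t_{\rm hom}$. There is $\bar\delta_\varepsilon\to0$ such that $t_\varepsilon^{\delta_\varepsilon}\to t_{\rm hom}$ whenever $\bar\delta_\varepsilon\le\delta_\varepsilon\to0$.*

**Proof.** We may stop each path when it first meets $\partial U$. By (1.1), almost minimizers have bounded length and are therefore precompact. A recovery sequence can be joined to $\partial U$ at vanishing cost. So the first assertion follows from Theorem 1.3.

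In particular $V_{\rm hom}(t)>0$ for $t<t_{\rm hom}$, which gives the second assertion. If $t_{\rm hom}<\infty$, then $V_{\rm hom}(t_{\rm hom})=0$, because $V_{\rm hom}$ is continuous by (1.1). We take $\bar\delta_\varepsilon=V_\varepsilon(t_{\rm hom})$. ∎

## 2. Convergence of the energy release

### 2.1 Cracked bodies

We need a notation which covers $\Omega$, its blow-ups and the infinite composite. A *body* $\mathcal B=(D,A,K,w)$ consists of:

- a bounded Lipschitz domain $D$, or $D=\mathbb R^2$;
- a compliance, with fixed ellipticity bounds;
- a closed connected set $K$ of locally finite length, which is not a point, meets $D$, and is unbounded if $D=\mathbb R^2$;
- a solution $w$ in $D$ with crack $K$.

We write $K_n\to K$ for local Hausdorff convergence and $N_h(O)$ for the closed $h$-neighborhood of a set $O$. Three standard facts will be used repeatedly.

**(P)** Let $v$ vanish on $K$. Let $O$ be a disk or an annulus, of outer radius $R$, all of whose concentric circles meet $K$. Then $\|D^jv\|_{L^2(O)}\le(2R)^{m-j}[v]_O$ for $j<m$. This is the one-dimensional Poincaré inequality on each circle. It holds in $L^1$ as well, with another constant.

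**(C)** If $w$ is a solution in $U$ and $U'\Subset U$, then $\|w\|_{H^m(U')}+\|w\|_{L^\infty(U')}\le C\|w\|_{L^2(U)}$, with $C$ independent of the crack. The first bound is Caccioppoli's inequality. The second follows from Sobolev's embedding if $m=2$, and from De Giorgi's bound for the subsolution $|w|$ if $m=1$.

**(S)** Let $K_n\to K$, where the $K_n$ are connected with diameters bounded from below. If $v_n$ vanishes on $K_n$ and $v_n\rightharpoonup v$ in $H^m_{loc}$, then $v$ vanishes on $K$. For $m=1$ this is Šverák's theorem [24]. For $m=2$ we apply it to $v_n$ and $\nabla v_n$, and use that $v,\nabla v\in H^1_0$ implies $v\in H^2_0$ [1, Theorem 9.1.3].

Let $X(K)$ be the completion of $C_c^\infty(\mathbb R^2\setminus K)|_D$ in the norm $\|\cdot\|$, with integration over $D$. By (P) it embeds in $H^m_{loc}(D)$. If $D=\mathbb R^2$, it contains every function of finite energy which vanishes on $K$, as one sees by cutting off on large annuli and using (P).

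Let $\gamma$ be a path in $D$ starting on $K$, and let $K_s=K\cup\gamma([0,s])$. Let $\chi\in C_c^\infty(D)$ equal $1$ near $\gamma$, and let $P_s$ be the orthogonal projection of $X(K)$ onto $X(K_s)$. Define
$$
w_s=(1-\chi)w+P_s(\chi w).
$$
Then $w_s$ is a solution with crack $K_s$. Splitting $v=\chi v+(1-\chi)v$ shows that $X(K_s)$ consists of the $v\in X(K)$ which vanish on $K_s$. Hence $w_s$ is characterized by
$$
w_s\text{ vanishes on }K_s,\qquad w-w_s\in X(K),\qquad w-w_s\perp X(K_s). \tag{2.1}
$$
In particular it does not depend on $\chi$, and the construction can be restarted at any value of $s$.

Increments of $w_s$ over non-overlapping intervals are orthogonal. Therefore the *released energy*
$$
\rho([s_1,s_2])=\tfrac12\|w_{s_1}-w_{s_2}\|^2
$$
is additive. For the bodies of §1.1 we have $\rho=-d\mathcal E$, by Appendix A. Given a toughness, the activation energy $\mathcal I(\gamma)$ in a body is the mass of the positive part of $G^c(\gamma)|d\gamma|-\rho$.

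*Rescaling a body by $r$ at $p$* means replacing $w$ by $r^{1/2-m}w(p+r\,\cdot)$ and changing the sets and the coefficients accordingly. It divides $\rho$ and $\mathcal I$ by $r$.

### 2.2 Weak convergence

We write $A_n\to\bar A$ in two cases: either $A_n=\bar A$ for all $n$, or $A_n=A(y_n+\cdot/\varepsilon_n)$ with $\varepsilon_n\to0$ and $\bar A=A_{\rm hom}$.

**Lemma 2.1.** *Let $A_n\to\bar A$, and let $K_n\to K$ be as in (S), with $|K\cap U|=0$. Let $w_n$ be $A_n$-solutions in $U$ with cracks $K_n$, bounded in $L^2_{loc}$. Then a subsequence converges weakly in $H^m_{loc}$ to an $\bar A$-solution $w$ with crack $K$. Moreover $A_n\sigma(w_n)\rightharpoonup\bar A\sigma(w)$ in $L^2_{loc}$, and the energy densities converge as measures.*

**Proof.** Compactness follows from (C), and $w$ vanishes on $K$ by (S). Classical homogenization [15] identifies the limit of the strains $A_n\sigma(w_n)$ in every ball compactly contained in $U\setminus K$, hence almost everywhere. For $\chi\in C_c^\infty(U)$, testing with $\chi w_n$ gives
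$$
\int\chi A_n\sigma(w_n):\sigma(w_n)=-\int A_n\sigma(w_n):\big(\sigma(\chi w_n)-\chi\sigma(w_n)\big).
$$
The last bracket contains only derivatives of $w_n$ of order less than $m$, so it converges strongly. ∎

For the same reason, the reciprocity form
$$
b(v,z)=\langle v,\chi z\rangle-\langle\chi v,z\rangle
$$
passes to the limit along such sequences and their differences. Indeed, the terms with $m$ derivatives on both $v$ and $z$ cancel. Its integrand is supported in $\operatorname{supp}\nabla\chi$.

We say that $\mathcal B_n\to\mathcal B=(D,\bar A,K,w)$ if $A_n\to\bar A$, $w_n\to w$ in $L^2_{loc}(D)$, and one of the following holds:

- $D_n=D$ and $K_n=K$ for all $n$;
- $D=\mathbb R^2$, every ball is eventually contained in $D_n$, and $K_n\to K$.

**Lemma 2.2.** *Let $\mathcal B_n\to\mathcal B$, and let $\gamma_n\to\gamma$ uniformly be paths in these bodies. Then $w_{n,s}\to w_s$ in $L^2_{loc}$ and $\rho_n([0,s])\to\rho([0,s])$, uniformly in $s$. The limits are continuous in $s$.*

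**Proof.** Let $s_n\to s$ and $\Delta_n=w_n-w_{n,s_n}$. Then $\|\Delta_n\|\le\|\chi w_n\|\le C$. By (P) and Lemma 2.1, a subsequence converges to some $\Delta$, and $w-\Delta$ vanishes on $K_s$.

In the first case $\Delta\in X(K)$ by weak closedness. In the second this holds because $\Delta$ has finite energy and vanishes on $K$. The strains $A_n\sigma(\Delta_n)$ are bounded in $L^2(D_n)$, and their weak limit is $\bar A\sigma(\Delta)$. Every $v\in C_c^\infty(\mathbb R^2\setminus K_s)$ is eventually orthogonal to $\Delta_n$, hence it is orthogonal to $\Delta$. By (2.1), $w-\Delta=w_s$.

Finally, since $\langle\chi\Delta_n,w_n\rangle=0$,
$$
\|\Delta_n\|^2=\langle\Delta_n,\chi w_n\rangle=b(\Delta_n,w_n)\to b(\Delta,w)=\|\Delta\|^2 .
$$
Constant sequences of bodies give continuity in $s$. Uniformity follows because $s_n$ was arbitrary. ∎

### 2.3 Comparison in total variation

Weak convergence of $\rho_n$ does not determine the limit of the activation energy. The next estimate supplies the missing information.

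**Proposition 2.3.** *Let $\mathcal B$ and $\mathcal B'$ have the same compliance and the same crack in an open set $U\Subset D\cap D'$. Let $\gamma$ be a path in both bodies, contained in a compact set $\Sigma\subset U$. Assume that $\|v\|_{L^2(U)}\le c_P\|v\|$ in $X(K)$ and in $X(K')$. Then*
$$
|\rho-\rho'|([0,S])\le C\,\sup_s\|w_s-w'_s\|_{L^2(U)}\ \big((\rho+\rho')([0,S])\big)^{1/2},
$$
*where $C$ depends only on $U$, $\Sigma$, $c_P$ and the ellipticity bounds.*

**Proof.** Take $\chi\in C_c^\infty(U)$ equal to $1$ near $\Sigma$, and an open set $O$ with $\operatorname{supp}\nabla\chi\subset O\Subset U\setminus\Sigma$. Put $z_s=w_s-w'_s$. This is a solution in $U$ with crack $K_s$.

**I.** Let $s_1<s_2$, $\Delta=w_{s_1}-w_{s_2}$ and $\Delta'=w'_{s_1}-w'_{s_2}$. Both increments vanish on $K_{s_1}$ and satisfy the equation in $U\setminus K_{s_2}$. Therefore
$$
\langle\Delta,\chi z_{s_2}\rangle=\langle\chi\Delta,z_{s_1}\rangle=\langle\chi\Delta',z_{s_1}\rangle=0 .
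$$
Since $z_{s_1}-z_{s_2}=\Delta-\Delta'$, we obtain
$$
b(\Delta,z_{s_2})=\langle\chi\Delta,\Delta-\Delta'\rangle,\qquad b(\Delta',z_{s_1})=\langle\Delta',\chi(\Delta-\Delta')\rangle .
$$
Moreover $(1-\chi)\Delta\in X(K_{s_2})$, so $\langle\chi\Delta,\Delta\rangle=\|\Delta\|^2$. The same holds for $\Delta'$ in its own body. Adding the two identities gives
$$
\|\Delta\|^2-\|\Delta'\|^2=b(\Delta,z_{s_2})+b(\Delta',z_{s_1}).
$$
The crack does not change in $U\setminus\Sigma$, so all four functions on the right are solutions there. By (C),
$$
|(\rho-\rho')([s_1,s_2])|\le C\big(\|\Delta\|_{L^2(O)}+\|\Delta'\|_{L^2(O)}\big)\sup_s\|z_s\|_{L^2(U)}. \tag{2.2}
$$

**II.** Let $\Delta_i$ be the non-zero increments of $w_s$ over a partition of $[0,S]$. The functions $v_i=\Delta_i/\|\Delta_i\|$ are orthonormal, and their linear combinations are solutions in $U\setminus\Sigma$. By the $L^\infty$ bound in (C), for a.e. $x\in O$,
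$$
\sum_i|v_i(x)|^2=\sup_{|c|=1}\Big|\sum_ic_iv_i(x)\Big|^2\le Cc_P^2 .
$$
Consequently
$$
\sum_i\|\Delta_i\|_{L^2(O)}\le\Big(\sum_i\|\Delta_i\|^2\Big)^{1/2}\Big(\int_O\sum_i|v_i|^2\Big)^{1/2}\le C\rho([0,S])^{1/2}.
$$
The same holds for $\mathcal B'$. We sum (2.2) over the partition and take the supremum over partitions. ∎

Let $W\in\mathcal T_e$, and let $\gamma_n:[0,1]\to D_n$ be paths in bodies $\mathcal B_n$. We say that $(\mathcal B_n,\gamma_n)$ *approaches* $(e,W)$ if $\gamma_n(s)\to se$ uniformly and $\mathcal B_n\to(\mathbb R^2,A_{\rm hom},L,W)$. Here either $L=L_e$, or $L=\mathbb Re$ and $W=0$.

**Corollary 2.4.** *If $(\mathcal B_n,\gamma_n)$ approaches $(e,W)$, then $\rho_n([0,s])\to s\mathcal G(W)$. If $(\mathcal B'_n,\gamma_n)$ also approaches $(e,W)$, with the same compliances, then $|\rho_n-\rho_n'|([0,1])\to0$.*

**Proof.** By (2.1), in the limit body $w_s=W(\cdot-se)$. The first assertion follows from (1.4) and Lemma 2.2. It implies the second if $W=0$.

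Let $W\ne0$ and $0<\alpha<1$. Let $U$ be the open $\alpha/2$-neighborhood of the segment $[\alpha e,e]$, and $\Sigma$ its closed $\alpha/4$-neighborhood. For large $n$ neither initial crack meets $U$. So we can restart both bodies at $s=\alpha$ and apply Proposition 2.3, with $c_P$ uniform by (P). By Lemma 2.2, $\sup_s\|w_{n,s}-w'_{n,s}\|_{L^2(U)}\to0$. Hence $|\rho_n-\rho'_n|([\alpha,1])\to0$, and
$$
\limsup_n|\rho_n-\rho_n'|([0,1])\le2\alpha\mathcal G(W).
$$
We let $\alpha\to0$. ∎

## 3. Fields at the crack tip

### 3.1 Two auxiliary estimates

Let $L$ be $L_e$ or $\mathbb Re$. By (T), the $A_{\rm hom}$-solutions with crack $L$ satisfy $[w]^2_{B_r}\le Cr[w]_{B_1}^2$. Applying (T) in $B_R$ and letting $R\to\infty$, we also get a Liouville property.

**(L)** *An $A_{\rm hom}$-solution in $\mathbb R^2$ with crack $L$ and $[w]^2_{B_R}\le CR$ for $R\ge1$ belongs to $\mathcal T_e$. It is zero if $L=\mathbb Re$.*

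We say that $K$ is *$\eta$-flat in $B_R$* if $K\cap B_R\subset N_{\eta R}(L)$ and $L\cap B_R\subset N_{\eta R}(K)$.

**Lemma 3.1.** *For $\beta\in(0,1)$ there are $\eta,C>0$ with the following property. Let $K$ be closed, connected and $\eta$-flat in $B_R$ for all $R\in[R_1,R_2]$. Let the compliance be $A_{\rm hom}$, or else a translate of $A$ with $R_1\ge1/\eta$. Suppose that $z$ vanishes on $K$, that $[z]^2_{B_{R_2}}\le MR_2^{1-\beta}$, and that*
$$
|\langle z,v\rangle|^2\le MR^{1-\beta}\|v\|^2\qquad\text{for }v\in C_c^\infty(B_R\setminus K),\ R\in[R_1,R_2].
$$
*Then $[z]^2_{B_R}\le CMR^{1-\beta}$ for all $R\in[R_1,R_2]$.*

**Proof.** There is $C_1$ such that, for each $\theta\in(0,1/2)$ and for $\eta$ small depending on $\theta$, the solutions in $B_R$ with crack $K$ satisfy
$$
[w]^2_{B_{\theta R}}\le C_1\theta\,[w]^2_{B_R}.
$$
Otherwise we rescale to $R=1$, normalize $[w]_{B_1}=1$ and let $\eta\to0$. By (P) and Lemma 2.1 we obtain an $A_{\rm hom}$-solution with crack $L$, with convergence of the energy in $B_\theta$. For $C_1$ large, independently of $\theta$, this contradicts the decay recalled above.

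In $B_R$ we split $z$ into a solution and an element of $H_0^m(B_R\setminus K)$. The latter has energy at most $MR^{1-\beta}$. Thus
$$
[z]^2_{B_{\theta R}}\le C_2\theta[z]^2_{B_R}+C_2MR^{1-\beta}.
$$
We choose $\theta$ with $C_2\theta\le\frac12\theta^{1-\beta}$ and iterate. ∎

Next, let $\Sigma$ be closed and $h>0$. Let $\zeta$ be smooth, with $\zeta=0$ in $N_{2h}(\Sigma)$, $\zeta=1$ outside $N_{3h}(\Sigma)$ and $|D^j\zeta|\le C_jh^{-j}$.

**Lemma 3.2.** *Suppose that each of $w$ and $v$ vanishes on some connected set of diameter larger than $10h$ whose $h$-neighborhood contains $\Sigma$. Let $R\ge h$ and $O_R=N_{10h}(\Sigma)\cap B_{11R}$. Then $[(1-\zeta)w]_{B_R}\le C[w]_{O_R}$. If $v$ is supported in $B_R$, then*
$$
|\langle\zeta w,v\rangle-\langle w,\zeta v\rangle|\le C[w]_{O_R}\|v\| .
$$

**Proof.** Cover $N_{3h}(\Sigma)$, with bounded overlap, by disks of radius $5h$ centered at points of $N_h(\Sigma)$ which belong to the set where $w$ vanishes. Applying (P) in each disk gives the first estimate. The same estimate holds for $v$. The difference in the second estimate equals $\langle w,(1-\zeta)v\rangle-\langle(1-\zeta)w,v\rangle$. ∎

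### 3.2 The infinite composite

**Proof of Proposition 1.1.** We have $\int_{B_R}|W-W(\cdot-p)|^2=O(R^{2m-1})$, so the growth condition is invariant under translations. We may therefore take $p=0$, replacing $A$ by a translate.

**I.** Let $\xi_i$ be a basis of constant stresses. The classical cell problem [15] provides periodic functions $\phi_i\in H^m_{loc}$ and $u_i\in H^1_{loc}$ with
$$
A(\xi_i+\sigma(\phi_i))=A_{\rm hom}\xi_i+Eu_i .
$$
Take $\zeta$ as above for $\Sigma=L_e$. Put $V=\zeta W$, write $\sigma(V)=\sum_iV_i\xi_i$, and let $V^\sharp=V+\sum_iV_i\phi_i$. This function is zero near $K$.

Off the slit we have $|D^jW|\le C|x|^{m-1/2-j}$. Since $W$ vanishes on $L_e$, we also have $|D^jW|\le Ch^{m-j}|x|^{-1/2}$ on $\operatorname{supp}\nabla\zeta$. Thus, for $m<j\le2m$,
$$
|D^jV|\le C\vartheta,\qquad\vartheta=(h+|x|)^{-1/2}\mathbf 1_{N_{3h}(L_e)}+(h+|x|)^{-3/2}.
$$
By the Leibniz rule,
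$$
A\sigma(V^\sharp)=A_{\rm hom}\sigma(V)+E\Big(\sum_iV_iu_i\Big)+F,
$$
where $|F|$ is bounded by $\vartheta$ times a fixed periodic function in $L^2_{loc}$. Summing over unit cells, for $R\ge h$,
$$
\int_{B_R}|F|^2+[W]^2_{O_R}\le Ch\log(2R/h)\le C(hR)^{1/2}.
$$
Now test with $\sigma(v)$, where $v\in C_c^\infty(B_R\setminus K)$. The strain term drops out. The first term is estimated by Lemma 3.2, because $\zeta v$ is a test function for $W$. We find
$$
|\langle V^\sharp,v\rangle|^2\le C(hR)^{1/2}\|v\|^2 .
$$

**II.** Choose $z_N\in H^m_0(B_N\setminus K)$ so that $V^\sharp+z_N$ is a solution in $B_N$. Then $\|z_N\|^2\le C(hN)^{1/2}$. Lemma 3.1, with $\beta=1/2$ and $R_1=h/\eta$, gives $[z_N]^2_{B_R}\le C(hR)^{1/2}$ for $h\le R\le N$.

Let $z$ be a weak limit as $N\to\infty$, and set $w^W_K=V^\sharp+z$. By (P), $\int_{B_R}z^2\le Ch^{1/2}R^{2m+1/2}$. The pointwise bounds on $W$ give the same estimate for $V^\sharp-W$. This proves (1.5).

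**III.** By (C), the difference $z$ of two solutions with the stated growth satisfies $[z]^2_{B_N}\le CN^{1/2}$. Apply Lemma 3.1 with $\beta=1/4$, $R_2=N$ and $M=CN^{-1/4}$. Letting $N\to\infty$ gives $z=0$. ∎

By (P), the elements of $X(L_e)$ satisfy $\int_{B_R}v^2=O(R^{2m})$. Hence, by uniqueness, the fields $w_s$ of §1.3 are those of §2.1 for the body $(\mathbb R^2,A,L_e,w^W_{L_e})$.

### 3.3 Blow-up along a rectifiable path

We prove a more precise form of Proposition 1.2, valid in every body with constant compliance. Call $s$ *regular* if the following hold, with $e=\dot\gamma(s)$:

- $\gamma$ and $\rho([0,\cdot])$ have finite derivatives at $s$, and $|e|=1$;
- $\mathcal H^1(K_S\cap B_r(\gamma(s)))=2r+o(r)$;
- $(K_s-\gamma(s))/r$ converges to $L_e$ or to $\mathbb Re$ as $r\to0$.

**Lemma 3.3.** *Almost every $s$ is regular. At a regular $s$ the function $\Theta(r)=r^{-1}[w_s]^2_{B_r(\gamma(s))}$ is bounded as $r\to0$. Restart the body at $s$ and rescale it by $r$ at $\gamma(s)$, together with the path $\gamma|_{[s,s+r]}$. Then every sequence $r\to0$ has a subsequence along which these pairs approach $(e,W)$, for some $W\in\mathcal T_e$ with $\mathcal G(W)=\frac{d\rho}{ds}(s)$.*

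**Proof. I.** The first two conditions hold almost everywhere, by the density theorem for rectifiable sets and the area formula.

At such a point, the arc $\gamma([s-r,s+r])$ lies within $o(r)$ of the tangent line and accounts for length $2r-o(r)$ in $B_r(\gamma(s))$. By connectedness, a point of $K_S\cap B_{r/2}(\gamma(s))$ at distance $\alpha r$ from the line would contribute further length $\alpha r/2$. So the blow-up of $K_S$ is $\mathbb Re$.

For rational $q\in[0,S)$ let $F_q=\{s>q:\gamma(s)\in K_q\}$, and let $F$ be the complement of the union of these sets. At a density point $s\in F_q$ the blow-up of $K_s\supset K_q$ is the whole line. On $F$ the map $\gamma$ is injective, and $\gamma(F\cap(s,S])$ does not meet $K_s$. Hence, at a density point of $F$,
$$
\mathcal H^1(K_s\cap B_r(\gamma(s)))\le r+o(r).
$$
The previous connectedness argument now shows that the blow-up of $K_s$ is $L_e$.

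**II.** Suppose that $\Theta$ is unbounded. Fix a small $r_0$ and let $r_n$ maximize $\Theta$ in $[1/n,r_0]$. Then $r_n\to0$ and $\Theta(r_n)\to\infty$. The functions $v_n=\Theta(r_n)^{-1/2}w_{s,r_n}$ satisfy $[v_n]^2_{B_R}\le R$ for $1\le R\le r_0/r_n$, with equality at $R=1$.

By (P), Lemma 2.1 and (L), a subsequence converges to a non-zero $W\in\mathcal T_e$, and the limit crack is $L_e$. Corollary 2.4 gives
$$
\frac{\rho([s,s+r_n])}{r_n\Theta(r_n)}\to\mathcal G(W)>0 .
$$
This is impossible, since $\rho$ has a finite derivative at $s$. Thus $\Theta$ is bounded. The same argument without normalization proves the last assertion. ∎

### 3.4 Perturbation of the past crack

To build recovery sequences we will modify the crack behind the tip. The next lemma shows that a modification of size $h$ is negligible at scales much larger than $h$. We work in $\Omega$, with compliance $A_{\rm hom}$ and datum $g$.

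**Lemma 3.4.** *Let $s$ be regular. There are $\beta\in(0,1)$ and $C,R_0>0$ such that the following holds for small $h$. Let $\gamma'$ be a path whose image is within Hausdorff distance $h$ of $\gamma([0,s])$, and let $w'$ be the potential with crack $K'=K_0\cup\gamma'$. Then*
$$
[w'-w_s]^2_{B_R(\gamma(s))}\le Ch^\beta R^{1-\beta}\qquad\text{for }Ch\le R\le R_0 .
$$

**Proof.** Put the origin at $\gamma(s)$ and let $\Sigma=\gamma([0,s])$. For small disks $B$ near $\Sigma$,
$$
\Big(\frac1{|B|}\int_B|D^mw_s|^2\Big)^{1/2}\le\frac C{|B|}\int_{6B}|D^mw_s| .
$$
This follows from (C) and the Sobolev inequality. If $2B$ misses $K_s$ we first subtract a polynomial of degree less than $m$; otherwise we use (P) in $L^1$. By Gehring's lemma, $D^mw_s$ satisfies a reverse Hölder inequality with some exponent $p>2$. Let $\beta=1-2/p$.

Since $\Theta$ is bounded, $\|D^mw_s\|^2_{L^p(B_{11R})}\le CR^{1-2\beta}$ for small $R$. Connectedness and the bound $\mathcal H^1(K_s\cap B_R)\le CR$ give $|O_R|\le ChR$ and $|N_{10h}(\Sigma)|\le Ch$. By Hölder's inequality,
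$$
[w_s]^2_{O_R}\le Ch^\beta R^{1-\beta},\qquad[w_s]^2_{N_{10h}(\Sigma)}\le Ch^\beta . \tag{3.1}
$$

Let $z=w'-\zeta w_s$, which belongs to $X(K')$. If $v\in X(K')$, then $\zeta v\in X(K_s)$ and $v-\zeta v$ has compact support in $\Omega$. By (A.1) we get $\langle w',v\rangle=\langle w_s,\zeta v\rangle$, so that
$$
\langle z,v\rangle=\langle w_s,\zeta v\rangle-\langle\zeta w_s,v\rangle .
$$
Lemma 3.2 and (3.1), with $v=z$, give $\|z\|^2\le Ch^\beta$. They also give the hypothesis of Lemma 3.1 on $\langle z,v\rangle$, with $M=Ch^\beta$. Since $s$ is regular, $K'$ is $\eta$-flat in $B_R$ for $Ch\le R\le R_0$, provided $R_0$ is small. Hence $[z]^2_{B_R}\le Ch^\beta R^{1-\beta}$. The remaining term $(1-\zeta)w_s$ is estimated by Lemma 3.2 and (3.1). ∎

## 4. Convergence of the activation energy

### 4.1 The cell problem

**Proposition 4.1.** *Let $(\mathcal B_k,\gamma_k)$ approach $(e,W)$, with compliance $A(T_kx)$ and toughness $G^c(T_kx)$, where $T_k\to\infty$.*

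*(a) We have $\liminf_k\mathcal I(\gamma_k)\ge\Psi(e,W)$.*

*(b) If $\gamma_k(s)=\omega(T_ks)/T_k$ for a fixed $\omega\in\mathcal P_e$, then $\limsup_k\mathcal I(\gamma_k)\le\limsup_{T}\mathcal I^W(\omega^T)/T$.*

**Proof.** For a given path and toughness, the activation energies in two bodies differ by at most the total variation of $\rho-\rho'$.

For (b), rescale the body $(\mathbb R^2,A,L_e,w^W_{L_e})$ by $T_k$. By (1.5), the rescaled bodies and the paths $\gamma_k$ approach $(e,W)$. We conclude by Corollary 2.4.

For (a), we repeat the path $\gamma_k$ indefinitely. Let
$$
h_k=1+T_k\sup_s|\gamma_k(s)-se|=o(T_k).
$$
For $j\ge0$ choose $p_j\in\mathbb Z^2$ with $|p_j-jT_ke|\le1$. Starting from the origin, run through the curves $p_j+T_k\gamma_k$ in succession, each preceded by a connecting segment of length at most $Ch_k$. We obtain a curve $\omega_k\in\mathcal P_e$. It can be parametrized so that the $j$-th segment and the $j$-th copy occupy $[jT_k,(j+1)T_k]$, and so that $|\omega_k(s)-se|\le Ch_k$.

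By (1.6), one of these intervals carries activation energy at least $T_k(\Psi(e,W)-1/k)$. Let $j=j_k$ be its index. The connecting segment contributes at most $C\kappa_1h_k=o(T_k)$.

Restart the infinite composite at the beginning of the $j$-th copy, and rescale it by $T_k$ at $p_j$. Call the result $\mathcal B_k'$. By periodicity it has the same compliance and toughness as $\mathcal B_k$, and the copy becomes $\gamma_k$. Before rescaling, its crack is within Hausdorff distance $Ch_k$ of $p_j+L_e$. Hence (1.5) gives, for $R\ge1$ and large $k$,
$$
\int_{B_R}|w'_k-W|^2\le C(h_k/T_k)^{1/2}R^{2m+1/2}.
$$
So $(\mathcal B'_k,\gamma_k)$ approaches $(e,W)$, and in $\mathcal B'_k$ the activation energy of $\gamma_k$ is at least $\Psi(e,W)-o(1)$. By Corollary 2.4 the same is true in $\mathcal B_k$. ∎

**Proof of Theorem 1.3(c).** We first show that $\Psi$ is lower semicontinuous. Let $e_k\to e$ and $W_k\to W$ in $L^2_{loc}$, with $W_k\in\mathcal T_{e_k}$ and $W\in\mathcal T_e$. Choose curves in (1.6) which are optimal for $(e_k,W_k)$ up to $1/k$. Rescale them by $T_k$ so large that the resulting pairs approach $(e,W)$ and have activation energy at most $\Psi(e_k,W_k)+2/k$. Proposition 4.1(a) gives the claim.

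The function $t\mapsto\Psi(e,tW)$ is therefore lower semicontinuous, and it is non-increasing for $t\ge0$. Hence
$$
\Psi(e,tW)=0\iff t^2\mathcal G(W)\ge G^c_{\rm eff}(e,W).
$$
Together with Proposition 1.2 this gives the stated equivalence.

The map $(s,r)\mapsto w_{s,r}$ is continuous, so $s\mapsto\mathcal W(s)$ has a Borel graph. The strict superlevel sets of the integrand are thus projections of Borel sets, and they are Lebesgue measurable. The same holds with $\lambda(s)$ in place of $t$. ∎

### 4.2 Lower bound

**Proof of Theorem 1.3(a).** We may assume that $S>0$, that $\gamma_n\to\gamma$ uniformly in $[0,S]$, and that $\mathcal I_{\varepsilon_n}(t,\gamma_n)$ has a finite limit. Let $\nu_n$ be the positive part of $G^c(\gamma_n/\varepsilon_n)|d\gamma_n|-t^2\rho_n$. Along a subsequence, $\nu_n$ converges weakly\* to a measure $\nu$ on $[0,S]$.

Let $s$ be a regular point at which $\nu$ has a finite derivative $\nu'(s)$. Let $W\in\mathcal W(s)$ be the limit of $w_{s,r_k}$. For each fixed $k$,
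$$
\limsup_n\nu_n([s,s+r_k])\le\nu([s,s+r_k]).
$$
Restart the $n$-th body at $s$, with load $t$, and rescale it by $r_k$ at a point of $\varepsilon_n\mathbb Z^2$ nearest to $\gamma(s)$. By Appendix A and Lemmas 2.2 and 3.3, we can choose $n=n_k$ so large that:

- $T_k=r_k/\varepsilon_{n_k}\to\infty$;
- these bodies, with the rescaled arcs $\gamma_{n_k}|_{[s,s+r_k]}$, approach $(\dot\gamma(s),tW)$;
- the activation energies of these arcs are at most $\nu'(s)+o(1)$.

Proposition 4.1(a) yields $\nu'(s)\ge\Psi(\dot\gamma(s),tW)$. We take the supremum over $W$ and integrate in $s$. ∎

### 4.3 Upper bound

**Proof of Theorem 1.3(b).** Let $\psi(s)=\sup_{W\in\mathcal W(s)}\Psi(\dot\gamma(s),\lambda(s)W)$ and fix $\eta>0$. By Egorov's theorem there are a set $Z$ with $|Z|>S-\eta$ and a positive function $h(r)=o(r)$ such that
$$
|\gamma(s+\tau)-\gamma(s)-\tau\dot\gamma(s)|\le h(r)\qquad\text{for }s\in Z,\ 0\le\tau\le r . \tag{4.1}
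$$
We may assume that $\sup Z<S$, and that every point of $Z$ is regular and is a Lebesgue point of $\psi$.

**I.** Say that $r$ is *good* for $s\in Z$ if $r\psi(s)\le\int_s^{s+r}\psi+\eta r$ and there is $\omega\in\mathcal P_{\dot\gamma(s)}$ with the following property.

> Let $\gamma'$ be any path ending at $\gamma(s)$ whose image is within Hausdorff distance $h(r)$ of $\gamma([0,s])$. Let $\gamma'_\varepsilon\to\gamma'$ be any paths ending at points $x_\varepsilon\in\varepsilon\mathbb Z^2$. Continue $\gamma'_\varepsilon$ by the arc $x_\varepsilon+\varepsilon\omega^{r/\varepsilon}$. Then the activation energy of this arc, at load $\lambda(s)$, has upper limit at most $r(\psi(s)+2\eta)$ as $\varepsilon\to0$.

We claim that, for each $s\in Z$, all sufficiently small $r$ are good. The first condition is clear. Suppose that the second fails for a sequence $r_k\to0$. Along a subsequence, $w_{s,r_k}\to W\in\mathcal W(s)$. Choose $\omega$ which is optimal up to $\eta$ for $\Psi(\dot\gamma(s),\lambda(s)W)$. For every $k$ there are then paths $\gamma'_k$ and $\gamma'_{k,\varepsilon}$ which violate the property for this $\omega$.

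Let $w'_k$ be the homogenized potential with crack $K_0\cup\gamma'_k$. Since $h(r_k)=o(r_k)$, Lemma 3.4 gives
$$
[w'_k-w_s]^2_{B_{Rr_k}(\gamma(s))}=o(r_k)\qquad\text{for every }R>0 .
$$
After rescaling by $r_k$ at $\gamma(s)$, the cracks therefore converge to the blow-up of $K_s$ and, by (P) and (S), the potentials converge to $W$.

By Lemma 2.2 we can now choose $\varepsilon_k=o(r_k)$ with two properties. The inserted arc has activation energy larger than $r_k(\psi(s)+2\eta)$. Moreover the composite bodies with cracks $K_0\cup\gamma'_{k,\varepsilon_k}$ and load $\lambda(s)$, rescaled by $r_k$ at $x_{\varepsilon_k}$, approach $(\dot\gamma(s),\lambda(s)W)$ together with these arcs. This contradicts Proposition 4.1(b), and the claim is proved.

**II.** Let $Z_k$ be the set of $s\in Z$ for which every $r<1/k$ is good. These sets increase to $Z$, so one of them has outer measure larger than $S-\eta$. Fix it, and take a small $r<1/k$.

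Choose $s_1\in Z_k$ within $\eta r$ of $\inf Z_k$. Then choose $s_{i+1}$ in $Z_k\cap[s_i+r,S]$ within $\eta r$ of the infimum of this set, as long as the set is not empty. The intervals $[s_i-\eta r,s_i+r]$ cover $Z_k$. Hence the non-overlapping intervals $[s_i,s_i+r]$ cover $[0,S]$ up to a set of measure at most $\eta(1+S)$.

**III.** On each $[s_i,s_i+r]$, replace $\gamma$ by the tangent segment from $\gamma(s_i)$ to $\gamma(s_i)+r\dot\gamma(s_i)$, followed by the segment which leads to $\gamma(s_i+r)$. By (4.1) the second segment has length at most $h(r)$. Also by (4.1), the image of the new path up to $s_i$ is within Hausdorff distance $h(r)$ of $\gamma([0,s_i])$.

Now replace the $i$-th tangent segment by $x_{i,\varepsilon}+\varepsilon\omega_i^{r/\varepsilon}$, with two connecting segments of length $O(\varepsilon)$. Here $x_{i,\varepsilon}\in\varepsilon\mathbb Z^2$ is nearest to $\gamma(s_i)$, and $\omega_i$ is provided by Step I. Call the resulting path $\gamma_\varepsilon$.

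Step I applies to each inserted arc, because $\lambda\ge\lambda(s_i)$ on it and a larger load lowers the activation energy. On the rest of the path we use the bound $\kappa_1\,$len. We obtain
$$
\limsup_{\varepsilon\to0}\mathcal I_\varepsilon(\lambda,\gamma_\varepsilon)\le\int_0^S\psi\,ds+3\eta S+\kappa_1\Big(\eta(1+S)+S\,\frac{h(r)}r\Big),
$$
while $\limsup_\varepsilon\|\gamma_\varepsilon-\gamma\|_\infty\le3r$. We let $r\to0$, then $\eta\to0$, and conclude by a diagonal argument. ∎

## 5. Bounds and explicit computations

### 5.1 Toughening and deflection

Let $G^c_{\rm hom}(e)=\Psi(e,0)$. This is the least mean dissipation of a path with direction $e$, that is, the toughness obtained by homogenizing the surface energy alone.

**Proposition 5.1.** *We always have $G^c_{\rm eff}(e,W)\ge G^c_{\rm hom}(e)\ge\kappa_0$. If $\mathbf C$ is constant and $W\neq0$, then $G^c_{\rm eff}(e,W)\le\kappa_1$.*

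*Let $m=1$ and let $\mathbf C$ be Lipschitz. Let $\omega\in\mathcal P_e$ be such that $L_e\cup\omega$ is the graph over $\mathbb Re$ of a function with bounded $C^3$ norm. Then $G^c_{\rm eff}(e)\le C\sup_\omega G^c$, with $C$ independent of $G^c$.*

**Proof.** By (1.5) and Corollary 2.4, $\rho([0,T])/T\to\mathcal G(W)$ along every curve of $\mathcal P_e$. Thus $\Psi(e,W)\ge\Psi(e,0)-\mathcal G(W)$, which gives the first bound. If $\mathbf C$ is constant, the energy release along the straight ray is $\mathcal G(W)$, which gives the second.

For the last bound, parametrize $\omega$ by $s=x\cdot e$ and choose $W>0$ off $L_e$. We first check that $w_s\ge0$. Its negative part is a subsolution bounded by $|w_s-W|$, so its energy in $B_N$ is $O(N^{1/2})$. It lies below the solution in $B_N$ with the same boundary values. These solutions tend to zero locally as $N\to\infty$, by Lemma 3.1 with $\beta=1/4$.

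By (1.5) with a fixed large $R$ and by Harnack's inequality, $w_s\ge c$ on a disk ahead of the tip, uniformly in $s$. Flatten the graph, normalize the coefficient to the identity at the tip, and open the slit by the complex square root. The coefficients remain uniformly Lipschitz. Hopf's lemma then gives $w_s\ge c\sqrt r$ on $\omega$ at small distance $r$ ahead of the tip.

For $s'>s$, the increment $w_s-w_{s'}$ equals $w_s$ on the new arc and vanishes on $K_s$. Integrating its tangential derivative on circles around the tip, we find $\rho([s,s'])\ge c(s'-s)$ for $s'$ near $s$. So $\mathcal I^{tW}$ vanishes along $\omega$ as soon as $t^2\ge C\sup_\omega G^c$. ∎

In particular $G^c_{\rm eff}$ is finite for every Lipschitz anti-plane stiffness. We do not claim finiteness for general discontinuous stiffness.

As an example, take a constant anti-plane stiffness and a periodic array of small, very tough disks. A smooth graph can go around the disks, so $G^c_{\rm eff}$ is bounded independently of their toughness. A crack confined to a line of irrational slope has to cut them. Prescribing the path may therefore overestimate the effective toughness by an arbitrary factor.

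### 5.2 An explicit computation for laminates

Let $m=1$. The period consists of two vertical layers. The first has thickness $\theta\in(0,1)$, identity stiffness and toughness $G^c_A$. The second has stiffness $\operatorname{diag}(\mu,1/\mu)$ and toughness $G^c_B$, where $0<\mu\le1$ and $G^c_B\le G^c_A$. On the interfaces the toughness may take either value. These laminates belong to the class for which the straight crack is computed in [23]. Put $a=\theta+(1-\theta)/\mu$.

**Theorem 5.2.** *For every unit vector $e=(e_1,e_2)$,*
$$
G^c_{\rm eff}(e)=\begin{cases}G^c_A\sqrt{a^2e_1^2+e_2^2}&\text{if }e_1\ne0,\\[2pt] G^c_B&\text{if }e_1=0.\end{cases}
$$

For $\mu=1$ this is the anti-plane counterpart of the anomalous isotropy observed in [6]. For $\mu<1$ the effective toughness exceeds that of both constituents in every direction transversal to the layers. Across the layers it equals the straight-crack value of [23], so here no deflection can remove the toughening by elastic contrast.

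**Proof. I.** We use the change of variable of [23]. Let $\Phi(x)=(\varphi(x_1),x_2)$, with $\varphi(0)=0$, $\varphi'=1$ in the first material and $\varphi'=1/\mu$ in the second. It transforms the energy of the potentials into the Dirichlet integral, and it preserves $\rho$. The linear map $\bar\Phi=\operatorname{diag}(a,1)$ does the same for $\mathbf C_{\rm hom}=\operatorname{diag}(1/a,a)$, and $\Phi-\bar\Phi$ is bounded.

If $W\in\mathcal T_e$, then $\widehat W=W\circ\bar\Phi^{-1}$ is a harmonic tip field with direction $\hat e=\bar\Phi e/|\bar\Phi e|$. Its energy release is $\Lambda=\mathcal G(W)/|\bar\Phi e|$.

**II.** We show that in the new variables no path has energy release larger than $\Lambda$. Let $\omega\in\mathcal P_e$ and $v=w_s\circ\Phi^{-1}$. Every circle around the tip meets the crack. As in Bonnet's monotonicity formula [5], for a.e. radius $r$,
$$
\int_{B_r}|\nabla v|^2=\int_{\partial B_r}v\,\partial_rv\le2r\|\partial_\tau v\|_{L^2(\partial B_r)}\|\partial_rv\|_{L^2(\partial B_r)}\le r\int_{\partial B_r}|\nabla v|^2 .
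$$
So $r^{-1}[v]^2_{B_r}$ is non-decreasing. By (1.5) and Lemma 2.1, it tends to $[\widehat W]^2_{B_1}$ as $r\to\infty$. At a regular point it tends to $[W_0]^2_{B_1}$ as $r\to0$, where $W_0$ is a blow-up.

For harmonic tip fields, the energy release is a fixed multiple of $[\,\cdot\,]^2_{B_1}$, independently of the direction. By Lemma 3.3, the energy release per unit transformed length is thus at most $\Lambda$ almost everywhere.

In the first material $\Phi$ preserves length. The curve $\omega^T$ crosses $T|e_1|-O(1)$ layers of this material. Therefore
$$
\Psi(e,W)\ge\theta|e_1|\,[G^c_A-\Lambda]_+ .
$$

**III.** Consider the crack $\Phi^{-1}(L_{\hat e})$ with the field $\widehat W\circ\Phi$, and extend it along $\Phi^{-1}(\mathbb R\hat e)$. The energy release per unit transformed length is exactly $\Lambda$. Since $\Phi$ does not decrease lengths, the activation energy is zero when $\Lambda\ge G^c_A$. After rescaling, these bodies and paths approach $(e,W)$. Hence $\Psi(e,W)=0$ by Proposition 4.1(a). Together with Step II, this proves the formula for $e_1\ne0$.

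If $e_1=0$, the same argument on a vertical line in the second material gives $G^c_{\rm eff}(e)\le G^c_B$. The opposite inequality is in Proposition 5.1. ∎

**Remark 5.3.** Let $\mu=1$ and $G^c_B<\mathcal G(W)<G^c_A$, and consider a semi-infinite crack parallel to the layers. If it lies in a weak layer, it runs. If it lies inside a tough layer, the estimate of Step II shows that it cannot start along any path. The two cracks have the same macroscopic limit. Thus, with zero tolerance, no macroscopic law can decide whether the crack propagates. The tolerance in (1.2) removes this dependence on the microscopic position of the tip.

## Appendix A. Stress potentials

We recall the duality argument of [7, 10] in our setting. Let $K=K_s$, and let $w\in X(K)$ solve
$$
\langle w,v\rangle=\int_\Omega Eg:\sigma(v)\,dx\qquad\text{for all }v\in X(K). \tag{A.1}
$$
The right-hand side is zero when $v$ has compact support in $\Omega$. So $w$ is a solution with crack $K$.

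The fields $\sigma(v)$ with $v\in X(K)$ are orthogonal to the strains of admissible variations. Conversely, let $\eta\in L^2(\Omega)$, symmetric if $m=2$, be orthogonal to all these fields, and extend it by zero. Every smooth divergence-free stress with compact support in $\mathbb R^2\setminus K$ has a smooth potential in $\mathbb R^2$. Since $K$ is connected, the potential can be chosen to be zero near $K$. Thus $\eta$ is orthogonal to every such stress.

By the theorems of de Rham and Donati (see [22]) and the local Korn inequality, $\eta=Eu$ for some $u\in H^1_{loc}(\mathbb R^2\setminus K)$. The exterior of $\Omega$ is connected, so after subtracting a rigid motion we have $u=0$ there.

Applying this to $\eta=A\sigma(w)-Eg$, we see that $\sigma(w)$ is the equilibrium stress and that $\mathcal E(s)=\frac12\|w\|^2$. By (A.1), the potential with crack $K_s$ is the orthogonal projection of the potential with crack $K_0$. It therefore satisfies (2.1), and $\rho=-d\mathcal E$.

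Finally, the initial potentials with compliance $A(x/\varepsilon)$ are bounded in $X(K_0)$. Lemma 2.1 allows us to pass to the limit in (A.1). Hence the initial bodies converge to the homogenized one, in the sense of §2.2.
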